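\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short construction of self-similar solutions]{A short construction of sign-changing self-similar solutions of the nonlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha>0$ and $(N-2)\alpha<4$. Cazenave, Dickstein, Naumkin and Weissler proved that for every $\mu\ne0$ and every large integer $m$, the equation $u_t=\Delta u+|u|^\alpha u$ on $\R^N$ has two radial self-similar solutions with initial value $\mu|x|^{-2/\alpha}$ whose profiles have exactly $m$ zeros. We give a short, self-contained proof of this theorem, which is the same for all $N$ and $\alpha$. We shoot from the origin, stop each profile when its energy has fallen to a fixed small level, and apply the intermediate value theorem to its phase angle at that point.
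\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

This paper gives a short proof of the main theorem of Cazenave, Dickstein, Naumkin and Weissler~\cite{CDNW} on the nonlinear heat equation
\begin{equation}\label{NLH}
u_t=\Delta u+|u|^\alpha u
\end{equation}
on $\R^N$. We assume throughout that
\begin{equation}\label{sub}
N\ge1,\qquad \alpha>0,\qquad (N-2)\alpha<4 .
\end{equation}
The theorem provides infinitely many self-similar solutions with initial value $u_0(x)=\mu|x|^{-2/\alpha}$, however large $\mu$ may be. For large $\mu>0$ these solutions have to change sign, since no nonnegative local solution starts from $u_0$; see~\cite[Proposition~A.1]{CDNW}.

We first fix the notation. A regular, radially symmetric self-similar solution of~\eqref{NLH} is a function
\begin{equation}\label{ss}
u(t,x)=t^{-\frac1\alpha}f\Bigl(\frac{|x|}{\sqrt t}\Bigr)
\end{equation}
whose profile $f\in C^2([0,\infty))$ satisfies, for some $a\in\R$,
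\begin{gather}
f''+\Bigl(\frac{N-1}{r}+\frac r2\Bigr)f'+\frac1\alpha f+|f|^\alpha f=0,\label{ode}\\
f(0)=a,\qquad f'(0)=0.\label{ic}
\end{gather}
We write $f_a$ for the solution of this problem, and we set
\begin{equation}\label{LZ}
L(a)=\lim_{r\to\infty}r^{\frac2\alpha}f_a(r),\qquad Z(a)=\#\{r>0;\ f_a(r)=0\}.
\end{equation}
The initial value of~\eqref{ss} is then $L(a)|x|^{-2/\alpha}$. The following statement is~\cite[Theorem~1.1]{CDNW} if $N\ge2$, and~\cite[Theorem~1.4~(i)]{CDNW} if $N=1$.

\begin{theorem}\label{tMain}
Assume~\eqref{sub}, let $\mu\ne0$ and set $u_0(x)=\mu|x|^{-2/\alpha}$. There is an integer $m_0$ such that, for each $m\ge m_0$, equation~\eqref{NLH} has at least two distinct regular, radially symmetric self-similar solutions $u$ whose profiles have exactly $m$ zeros, and which have the following properties.
\begin{enumerate}[{\rm (i)}]
\item\label{tMain1} Let $q\ge1$, $q>\frac{N\alpha}2$. Then $u\in C^1((0,\infty),L^q(\R^N))$, both $\Delta u$ and $|u|^\alpha u$ belong to $C((0,\infty),L^q(\R^N))$, and $u(t)\to u_0$ in $L^q(\{|x|>\varepsilon\})$ as $t\downarrow0$, for every $\varepsilon>0$.
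\item\label{tMain2} Suppose $\alpha>\frac2N$. Then $u(t)\to u_0$ in $L^p(\R^N)+L^q(\R^N)$ as $t\downarrow0$ whenever $1\le p<\frac{N\alpha}2<q$, and
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}|u(s)|^\alpha u(s)\,ds ,
\end{equation}
all three terms being in $C((0,\infty),L^q(\R^N))$ for every $q>\frac{N\alpha}2$. In addition, $t\mapsto u(t)-e^{t\Delta}u_0$ belongs to $C([0,\infty),L^p(\R^N))$ for every $p\ge1$ with $\frac{N\alpha}{2(\alpha+1)}<p<\frac{N\alpha}2$.
\end{enumerate}
\end{theorem}

The problem is thus to solve $L(a)=\mu$, $Z(a)=m$. We summarize the earlier work on $L$ and $Z$ before describing the argument.

\begin{remark}\label{rKnown}
\begin{enumerate}[{\rm (i)}]
\item Haraux and Weissler~\cite{HW} showed that $L$ is well defined and locally Lipschitz. They also showed that $f_a>0$ for all $a>0$ if $(N-2)\alpha\ge4$, so the last condition in~\eqref{sub} is necessary.
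\item Weissler~\cite{W} found, for every large $m$, a profile with $L(a)=0$ and $Z(a)=m$, and showed that $Z$ is locally constant where $L\ne0$. Yanagida~\cite{Y} proved that $Z$ is nondecreasing on $(0,\infty)$ if $(N-2)\alpha<2$. These results leave open whether $L$ is bounded.
\item The proof in~\cite{CDNW}, which is the only previous one we know of, produces large values of $L$ by shooting from $r=\infty$. It uses the inverted profile equation of Souplet and Weissler~\cite{SW}, which is solved near its singular point by a fixed point argument. The resulting profiles are in general singular at $r=0$. To pick out the regular ones, all possible behaviors at the origin are classified, separately for $N=2$ and for $N\ge3$ with $\alpha$ smaller than, equal to, or larger than $\frac2{N-2}$. One must also show that the number of zeros tends to infinity, and that it jumps by at most one. See~\cite[Sections~3--6]{CDNW}. That analysis yields singular self-similar solutions as well~\cite[Theorem~1.3]{CDNW}, which we do not consider here.
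\end{enumerate}
\end{remark}

We shoot from $r=0$, so that every profile is regular. The energy of $f_a$ decreases to $0$. We stop at the radius $R(a)$ where it reaches a small level which does not depend on $a$. Both $R(a)$ and the angle through which $(f_a,f_a')$ has turned on $[0,R(a)]$ are continuous in $a$ and tend to infinity. Hence, for every large $m$, some profile has turned by exactly $m\pi$. This profile has $m$ zeros before $R(a)$, and at $R(a)$ it has a critical point of fixed small height $\eta$. From there on the damping term $\frac r2f'$ dominates, and $r^{2/\alpha}f_a(r)$ changes by at most half of its value. So there are no further zeros, and $|L(a)|\ge\frac12\eta R(a)^{2/\alpha}$ is large. We never need to study singular profiles, the profiles with $L(a)=0$, or the jumps of $Z$.

This stopping argument (Lemma~\ref{lKey}) is the new step, and the tools are classical. The growth of the energy and of the angle is obtained by the method of Castro and Kurepa~\cite{CK} for the Dirichlet problem in a ball. The estimate for large $r$ combines the energy used in~\cite{SW,CDNW} with an identity of the kind used in~\cite{HW,BV} to obtain the limit~\eqref{LZ}. A related lower bound, for small positive solutions with $\alpha=\frac2{N-2}$, appears in Naito~\cite[proof of Lemma~3.5]{Na}. The two routine final steps, from large values of $L$ to all values and from profiles to solutions of~\eqref{NLH}, follow~\cite{CDNW}. All of these steps are proved below, and none of the results in Remark~\ref{rKnown} is assumed.

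The same argument gives the odd solutions of~\cite[Theorem~1.4~(ii)]{CDNW}.

\begin{theorem}\label{tOdd}
Let $N=1$, $\alpha>0$, $\mu\ne0$ and $u_0(x)=\mu|x|^{-2/\alpha}\sgn x$. For every sufficiently large $m$, equation~\eqref{NLH} has at least two distinct solutions $u=t^{-1/\alpha}f(x/\sqrt t)$ which satisfy Properties~\eqref{tMain1} and~\eqref{tMain2} of Theorem~$\ref{tMain}$, and for which $f\in C^2(\R)$ is odd and has exactly $2m+1$ zeros.
\end{theorem}

In Section~\ref{sProof} we state two propositions and deduce Theorem~\ref{tMain} from them. They are proved in Sections~\ref{sZeros} and~\ref{sTail}. Section~\ref{sOdd} contains the modifications needed for Theorem~\ref{tOdd}.

\section{Proof of Theorem~\ref{tMain}}\label{sProof}

The substance of Theorem~\ref{tMain} is the following statement about profiles.

\begin{theorem}\label{tProf}
For every $\mu>0$ there is an integer $m_0$ such that, for each $m\ge m_0$, there exist $0<a^-<a^+$ with $Z(a^\pm)=m$ and $L(a^\pm)=(-1)^m\mu$.
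\end{theorem}

We set
\[
d(r)=\frac{N-1}r+\frac r2,\qquad \sigma(r)=r^{N-1}e^{\frac{r^2}4},\qquad F(z)=\frac{z^2}{2\alpha}+\frac{|z|^{\alpha+2}}{\alpha+2},
\]
so that $\sigma'=d\sigma$ and~\eqref{ode} reads $f''+df'+F'(f)=0$. The energy of $f_a$ and its derivative are
\begin{equation}\label{E}
E_a=\tfrac12(f_a')^2+F(f_a),\qquad E_a'=-d\,(f_a')^2 .
\end{equation}
We recall why~\eqref{ode}--\eqref{ic} is well posed (see~\cite{HW}). It is equivalent to
\[
f(r)=a-\int_0^r\!\!\int_0^s\frac{\sigma(\tau)}{\sigma(s)}F'(f(\tau))\,d\tau\,ds ,
\]
where the kernel is at most $1$ and $F'$ is locally Lipschitz. The contraction principle gives a unique local solution, which is global since $E_a\le F(a)$. By Gronwall's lemma, $(f_a(r),f_a'(r))$ is continuous in $(a,r)\in\R\times[0,\infty)$. Clearly $f_{-a}=-f_a$.

Let $a\ne0$. By uniqueness, $f_a$ and $f_a'$ have no common zero. In particular $f_a''\ne0$ at each positive zero of $f_a'$, so these zeros are isolated and $E_a$ is strictly decreasing. For $a>0$ we introduce polar coordinates
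\[
f_a=\rho_a\cos\theta_a,\qquad f_a'=-\rho_a\sin\theta_a,\qquad \rho_a>0,\qquad\theta_a(0)=0 ,
\]
with $\theta_a(r)$ continuous in $(a,r)\in(0,\infty)\times[0,\infty)$. Then
\begin{equation}\label{theta}
\rho_a^2\,\theta_a'=(f_a')^2-f_af_a''=(f_a')^2+df_af_a'+f_aF'(f_a).
\end{equation}
The zeros of $f_a$ are the points where $\theta_a\in\frac\pi2+\pi\mathbb Z$, and $\theta_a'=1$ at these points. Thus each such level can be crossed only upwards, and only once. It follows that $\theta_a>-\frac\pi2$ and that
\begin{equation}\label{count}
f_a\text{ has exactly }\Bigl\lfloor\frac{\theta_a(r)}\pi+\frac12\Bigr\rfloor\text{ zeros in }(0,r].
\end{equation}

The first proposition describes $f_a$ on bounded intervals when $a$ is large.

\begin{proposition}\label{pZeros}
The following hold as $a\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item\label{pZeros1} $E_a(r)\to\infty$ for every fixed $r\ge0$.
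\item\label{pZeros2} $\theta_a(2)\to\infty$. In particular, $Z(a)\to\infty$.
\end{enumerate}
\end{proposition}

The second one describes, for large $r$, the function
\[
v_a(r)=r^{\frac2\alpha}f_a(r).
\]

\begin{proposition}\label{pTail}
There exist $r_0,K>0$, depending only on $N$ and $\alpha$, such that if $a\in\R$, $R\ge r_0$, $V\ge1$ and $|v_a(R)|+R|v_a'(R)|\le V$, then
\begin{equation}\label{tail}
|v_a(s)-v_a(r)|\le \frac{KV^{\alpha+1}}{r^2}\qquad\text{for }R\le r\le s .
\end{equation}
Moreover:
\begin{enumerate}[{\rm (i)}]
\item\label{pTail1} $|f_a(r)|+r|f_a'(r)|\le C_a(1+r)^{-2/\alpha}$ for all $r\ge0$.
\item\label{pTail2} The limit $L(a)$ exists, and $L:\R\to\R$ is continuous.
\item\label{pTail3} $Z$ is finite and locally constant on the open set $\{L\ne0\}$.
\end{enumerate}
\end{proposition}

With these two propositions we obtain large values of $L$ with a prescribed number of zeros.

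\begin{lemma}\label{lKey}
For every $\mu>0$ there is an integer $m_0$ such that, for each $m\ge m_0$, there exists $a>0$ with $Z(a)=m$ and $(-1)^mL(a)>\mu$.
\end{lemma}

\begin{proof}
Define $\eta>0$ by
\begin{equation}\label{eta}
K\Bigl(1+\frac2\alpha\Bigr)^{\alpha+1}\eta^\alpha=\frac12 .
\end{equation}
If $a>\eta$, then $E_a$ decreases strictly from $F(a)>F(\eta)$, and it tends to $0$ by Proposition~\ref{pTail}~\eqref{pTail1}. So there is a unique $R(a)>0$ such that
\[
E_a(R(a))=F(\eta).
\]
The function $a\mapsto R(a)$ is continuous, because for $r<R(a)<s$ the inequalities $E_a(r)>F(\eta)>E_a(s)$ persist under a small change of $a$. By Proposition~\ref{pZeros}~\eqref{pZeros1}, $R(a)\to\infty$ as $a\to\infty$. The function
\[
\Theta(a)=\theta_a(R(a))
\]
is also continuous. Once $R(a)\ge2$ we have $\Theta(a)>\theta_a(2)-\pi$ by~\eqref{count}, so $\Theta(a)\to\infty$ by Proposition~\ref{pZeros}~\eqref{pZeros2}.

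Fix $A>\eta$ such that $R(a)\ge r_0$ and $\eta R(a)^{2/\alpha}>\max\{1,2\mu\}$ for all $a\ge A$, and fix an integer $m_0\ge\Theta(A)/\pi$. Given $m\ge m_0$, the intermediate value theorem yields $a\ge A$ with $\Theta(a)=m\pi$. Write $R=R(a)$ and $W=\eta R^{2/\alpha}$. By~\eqref{count}, $f_a$ has exactly $m$ zeros in $(0,R]$. Moreover $f_a'(R)=0$, so that $F(f_a(R))=F(\eta)$ and $f_a(R)=(-1)^m\eta$. Therefore
\[
v_a(R)=(-1)^mW,\qquad R|v_a'(R)|=\frac2\alpha W .
\]
We apply~\eqref{tail} with $V=(1+\frac2\alpha)W$ and $r=R$. Since $W^\alpha=\eta^\alpha R^2$, it follows from~\eqref{eta} that
\[
|v_a(s)-(-1)^mW|\le K\Bigl(1+\frac2\alpha\Bigr)^{\alpha+1}\frac{W^{\alpha+1}}{R^2}=\frac W2\qquad\text{for all }s\ge R .
\]
Hence $f_a$ has no zero in $[R,\infty)$, and $(-1)^mL(a)\ge\frac W2>\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tProf}$]
Let $m\ge m_0$ and $a$ be as in Lemma~\ref{lKey}, and let $I$ be the connected component of $\{L\ne0\}$ which contains $a$. By Proposition~\ref{pTail}~\eqref{pTail3}, $Z=m$ on $I$. Since $L(0)=0$ and $Z$ tends to infinity at infinity, $I$ is a bounded open subinterval of $(0,\infty)$. The continuous function $(-1)^mL$ vanishes at both endpoints of $I$ and exceeds $\mu$ at $a$. It therefore takes the value $\mu$ at two points $a^-<a<a^+$ of $I$.
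\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tMain}$]
We apply Theorem~\ref{tProf} to $|\mu|$. The two profiles $f=(-1)^m(\sgn\mu)f_{a^\pm}$ are distinct and have exactly $m$ zeros, and $v(r)=r^{2/\alpha}f(r)$ is bounded and tends to $\mu$. For either of them, \eqref{ss} defines a classical solution $u$ of~\eqref{NLH} for $t>0$. It remains to check Properties~\eqref{tMain1} and~\eqref{tMain2}.

We have $u_t=-t^{-1-1/\alpha}(\frac1\alpha f(r)+\frac r2f'(r))$ with $r=|x|/\sqrt t$. By Proposition~\ref{pTail}~\eqref{pTail1}, the continuous functions $u$, $u_t$, $|u|^\alpha u$ and $\Delta u=u_t-|u|^\alpha u$ are bounded by $C(1+|x|)^{-2/\alpha}$, locally uniformly in $t>0$. This gives the regularity in~\eqref{tMain1}, by dominated convergence if $q<\infty$ and by uniform continuity on compact sets if $q=\infty$. Next,
\[
|u(t,x)-u_0(x)|=|x|^{-\frac2\alpha}\,\Bigl|v\Bigl(\frac{|x|}{\sqrt t}\Bigr)-\mu\Bigr| .
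\]
The last factor is bounded, and tends to $0$ uniformly on $\{|x|>\varepsilon\}$ as $t\downarrow0$. So $u(t)\to u_0$ in $L^q(\{|x|>\varepsilon\})$ for $q>\frac{N\alpha}2$, and in $L^p(\{|x|<1\})$ for $1\le p<\frac{N\alpha}2$. This proves both convergence statements.

Now suppose $\alpha>\frac2N$, and let $p\ge1$ satisfy $\frac{N\alpha}{2(\alpha+1)}<p<\frac{N\alpha}2$; such $p$ exist. By scaling,
\[
\bigl\||u(s)|^{\alpha+1}\bigr\|_{L^p}=s^{\frac N{2p}-\frac1\alpha-1}\bigl\||u(1)|^{\alpha+1}\bigr\|_{L^p}.
\]
The norm on the right is finite by the lower bound on $p$, and the exponent of $s$ exceeds $-1$ by the upper bound. Thus $|u|^\alpha u\in L^1((0,T),L^p(\R^N))$ for all $T>0$, and the integral in~\eqref{duh} belongs to $C([0,\infty),L^p(\R^N))$. The regularity in~\eqref{tMain1} gives Duhamel's formula
\[
u(t)=e^{(t-\tau)\Delta}u(\tau)+\int_\tau^te^{(t-s)\Delta}|u(s)|^\alpha u(s)\,ds,\qquad 0<\tau<t.
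\]
Letting $\tau\downarrow0$ in $L^p+L^q$, with $\frac{N\alpha}2<q<\infty$, we obtain~\eqref{duh}. Finally, $u_0\in L^1+L^q$ for all such $q$, so the smoothing property of $e^{t\Delta}$ shows that $e^{t\Delta}u_0$ is in $C((0,\infty),L^q(\R^N))$ for $\frac{N\alpha}2<q\le\infty$. The same is true of $u$, hence of the integral in~\eqref{duh}.
\end{proof}

\section{Large energy and many zeros}\label{sZeros}

We prove Proposition~\ref{pZeros} by the method of~\cite{CK}, omitting the subscript $a$.

\begin{proof}[Proof of Proposition~$\ref{pZeros}$~\eqref{pZeros1}]
By~\eqref{E}, $E$ is nonincreasing, while
\begin{equation}\label{sigmaE}
(\sigma^2E)'=2d\sigma^2F(f)\ge0 .
\end{equation}
It is therefore enough to show that $E(r_1)\to\infty$ for one fixed $r_1>0$. Since $(N-2)\alpha<4$, we can choose $c>0$ with
\[
\frac{N-2}2<c<\frac N{\alpha+2}.
\]
The Pohozaev function $P=\sigma\,(rE+cff')$ satisfies $P(0)=0$ and, by~\eqref{ode} and~\eqref{E},
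\[
\frac{P'}\sigma=\Bigl(c-\frac{N-2}2-\frac{r^2}4\Bigr)(f')^2+\Bigl(N+\frac{r^2}2\Bigr)F(f)-cfF'(f).
\]
Set $r_1=(4c-2(N-2))^{1/2}$ and $\delta=N-c(\alpha+2)>0$. Since $zF'(z)\le(\alpha+2)F(z)$, we have
\begin{equation}\label{poh}
P'\ge\delta\,r^{N-1}F(f)\ge0\qquad\text{on }(0,r_1].
\end{equation}
Next, $|f'|\le\sqrt{2F(a)}$, so $f\ge\frac a2$ on $[0,\ell]$, where $\ell=a/\sqrt{8F(a)}$. As $a\to\infty$, $\ell$ is asymptotic to a positive multiple of $a^{-\alpha/2}$. For large $a$ we thus have $\ell\le r_1$, and~\eqref{poh} gives
\[
P(r_1)\ge\frac\delta N\,\ell^NF\Bigl(\frac a2\Bigr)\ge c_1\,a^{\alpha+2-\frac{N\alpha}2}
\]
with $c_1>0$ independent of $a$. The exponent is positive by~\eqref{sub}, so $P(r_1)\to\infty$. Finally, $|ff'|\le\sqrt\alpha\,E$, so that $P(r_1)\le\sigma(r_1)(r_1+c\sqrt\alpha)E(r_1)$. Hence $E(r_1)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{pZeros}$~\eqref{pZeros2}]
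Fix an integer $n\ge1$ and let $\lambda=4\pi n$. On $[1,2]$ we have $0<d\le N$, so~\eqref{theta} gives
\[
\rho^2\theta'\ge\frac12(f')^2-\frac{N^2}2f^2+|f|^{\alpha+2}\ge\frac12\bigl((f')^2+\lambda^2f^2\bigr)-C_\lambda ,
\]
where $C_\lambda$ does not depend on $a$. Since $E\ge E(2)$ on $[1,2]$ and $E(2)\to\infty$, we have $(f')^2+\lambda^2f^2\ge4C_\lambda$ on $[1,2]$ for all large $a$. Then $\theta'\ge\frac14(\sin^2\theta+\lambda^2\cos^2\theta)$ on $[1,2]$, and so
\[
\int_{\theta(1)}^{\theta(2)}\frac{d\varphi}{\sin^2\varphi+\lambda^2\cos^2\varphi}\ge\frac14=n\,\frac\pi\lambda .
\]
The integrand is positive, and its integral over any interval of length $\pi$ is $\frac\pi\lambda$. Therefore $\theta(2)\ge\theta(1)+n\pi>(n-\frac12)\pi$ for all large $a$. As $n$ is arbitrary, $\theta(2)\to\infty$, and $Z(a)\to\infty$ by~\eqref{count}.
\end{proof}

\section{Asymptotic behavior of the profiles}\label{sTail}

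\begin{proof}[Proof of Proposition~$\ref{pTail}$]
Set $\kappa=\frac4\alpha-(N-2)$, $\beta=\frac2\alpha(N-2-\frac2\alpha)$ and
\[
G(z)=\frac{|z|^{\alpha+2}}{\alpha+2}-\frac\beta2z^2 .
\]
In terms of $v=v_a$ and $y=rv'=r^{2/\alpha}(rf_a'+\frac2\alpha f_a)$, equation~\eqref{ode} becomes
\[
ry'=\Bigl(\kappa-\frac{r^2}2\Bigr)y-G'(v).
\]
This gives the two identities
\begin{gather}
\Bigl(\frac{y^2}2+G(v)\Bigr)'=\Bigl(\frac\kappa r-\frac r2\Bigr)y^2,\label{H}\\
\Bigl(v+\frac{2y}{r^2}\Bigr)'=\frac2{r^3}\bigl((\kappa-2)y-G'(v)\bigr).\label{J}
\end{gather}
Note that $\kappa>0$, and let $r_0=\sqrt{2\kappa}$. Suppose $R\ge r_0$, $V\ge1$ and $|v(R)|+|y(R)|\le V$. In what follows, $C$ depends only on $N$ and $\alpha$. By~\eqref{H}, $\frac12y^2+G(v)$ is nonincreasing on $[R,\infty)$, hence at most $CV^{\alpha+2}$. Since $G(z)\ge\frac{|z|^{\alpha+2}}{2(\alpha+2)}-C$, we deduce that
\begin{equation}\label{bound}
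|v|\le CV\quad\text{and}\quad|y|\le CV^{1+\frac\alpha2}\qquad\text{on }[R,\infty).
\end{equation}
In particular $|y|+|G'(v)|\le CV^{\alpha+1}$ on $[R,\infty)$. Integrating~\eqref{J}, we find for $R\le r\le s$ that
\[
|v(s)-v(r)|\le\frac{2|y(r)|}{r^2}+\frac{2|y(s)|}{s^2}+CV^{\alpha+1}\int_r^s\frac{d\tau}{\tau^3}\le\frac{KV^{\alpha+1}}{r^2},
\]
which is~\eqref{tail}.

Now take $R=r_0$. By continuous dependence, one value of $V$ serves for all $a$ in a given bounded set. Property~\eqref{pTail1} follows from~\eqref{bound}. By~\eqref{tail}, $v_a(r)$ converges as $r\to\infty$, uniformly for bounded $a$, which proves Property~\eqref{pTail2}.

Finally, suppose $L(b)\ne0$. By this uniform convergence and the continuity of $L$, there is $S>0$ such that $f_a$ has no zero in $[S,\infty)$ for all $a$ in a neighborhood of $b$. The zeros of $f_b$ in $[0,S]$ are simple, hence finite in number, and none is an endpoint. Since $f_a\to f_b$ in $C^1([0,S])$ as $a\to b$, we have $Z(a)=Z(b)$ for $a$ near $b$. This proves Property~\eqref{pTail3}.
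\end{proof}

\section{Odd profiles in dimension 1}\label{sOdd}

\begin{proof}[Proof of Theorem~$\ref{tOdd}$]
When $N=1$, equation~\eqref{ode} is regular at $r=0$. Let $f_a$ now denote its solution with $f_a(0)=0$ and $f_a'(0)=a$. The proof of Theorem~\ref{tProf} carries over with four changes.
\begin{enumerate}[{\rm (i)}]
\item The angle starts from $\theta_a(0)=-\frac\pi2$. Since $\theta_a'(0)=1$, the inequality $\theta_a(r)>-\frac\pi2$ and formula~\eqref{count} still hold for $r>0$.
\item Proposition~\ref{pZeros}~\eqref{pZeros1} follows directly from~\eqref{sigmaE}, which gives $E_a(r)\ge\frac12a^2e^{-r^2/2}$.
\item In the proof of Proposition~\ref{pTail}~\eqref{pTail3}, the endpoint $r=0$ is a zero of $f_b$. It is simple and is shared by all the $f_a$, so it does not affect the count.
\item In Lemma~\ref{lKey}, $R(a)$ is defined for $a>\sqrt{2F(\eta)}$, and $A$ is chosen in this range.
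\end{enumerate}
We apply the result to $|\mu|$ and let $f$ be the odd extension of $(-1)^m(\sgn\mu)f_{a^\pm}$. It is a $C^2$ solution of~\eqref{ode} on $\R$ with exactly $2m+1$ zeros. Properties~\eqref{tMain1} and~\eqref{tMain2} for $u=t^{-1/\alpha}f(x/\sqrt t)$ follow exactly as in the proof of Theorem~\ref{tMain}.
\end{proof}

\end{document}
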